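\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cl}{cl}
\newcommand{\poly}{\lambda^{O(1)}}
\newcommand{\CC}{\mathcal C}
\newcommand{\CP}{\mathcal P}

\title{The Weisfeiler-Leman Dimension of\\ Bounded-Degree Graphs Excluding a Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-vertex graph of maximum degree $\Delta$ without a $K_h$ minor is shown to have Weisfeiler-Leman dimension at most $h^2(\Delta\log n)^{O(1)}$. The exponent of $h$ is optimal already for $\Delta=3$. The earlier upper bounds were an unspecified function of $h$ (Grohe, 2017) and $O(h\sqrt n)$. The proof combines a logical definition of faces in the locally planar parts of a graph with a routing argument for the remaining parts.
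\end{abstract}

\section{Introduction}

The Weisfeiler-Leman algorithm is the standard combinatorial approach to the Graph Isomorphism Problem. Its $k$-dimensional version iteratively colors the $k$-tuples of vertices of a graph. The \emph{Weisfeiler-Leman (WL) dimension} of $G$ is the least $k$ for which this coloring tells $G$ apart from every non-isomorphic graph. Cai, F\"urer and Immerman \cite{CFI} showed that the dimension can be linear in the number of vertices, even for graphs of maximum degree $3$.

On many graph classes, however, the dimension is bounded. It is $2$ for planar graphs \cite{GMRV}, improving on the bound $3$ from \cite{KPS}. It is at most $k$ for graphs of tree-width $k$ \cite{KN} and at most $4g+3$ for graphs of Euler genus $g$ \cite{GK}, and these two bounds are tight up to constant factors. The most general result of this kind is Grohe's theorem \cite{Grohe} that the dimension of $K_h$-minor-free graphs is bounded by some function of $h$. Grohe and Kiefer \cite[Section~7]{GK} ask how the dimension depends on $h$, and remark that even an exponential bound would be major progress.

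Two simple bounds frame this question. A graph with fewer than $\binom h2$ edges has no $K_h$ minor, so the graphs from \cite{CFI} give a lower bound of $\Omega(h^2)$. Recursing on balanced separators (see \cite{PV}) gives an upper bound of $O(h\sqrt n)$ by the separator theorems in \cite{CLS,Lin}. We prove that, for graphs of bounded degree, the lower bound is correct up to a polylogarithmic factor. For a graph $F$ let $\|F\|\coloneqq|V(F)|+|E(F)|$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that the following holds for all $n\ge2$ and $\Delta\ge3$. Every vertex-colored graph with $n$ vertices and maximum degree at most $\Delta$ that excludes a graph $F$ as a minor has WL dimension at most $\|F\|\cdot(\Delta\log n)^c$.
\end{theorem}

\begin{corollary}\label{cor:main}
Fix $\Delta\ge3$. For $3\le h\le\sqrt n$, the largest WL dimension of a vertex-colored $K_h$-minor-free graph with at most $n$ vertices and maximum degree at most $\Delta$ is between $\Omega(h^2)$ and $h^2(\log n)^{O(1)}$.
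\end{corollary}

Put differently, a bounded-degree graph of WL dimension $k$ contains every graph with $k/(\log n)^{O(1)}$ vertices and edges as a minor.

Theorem~\ref{thm:main} falls short of a complete answer to the question of Grohe and Kiefer in two respects. The bound depends on the maximum degree, and it contains a power of $\log n$. In particular, it does not imply Grohe's theorem for fixed $h$. It determines the exponent of $h$ whenever $\Delta$ and $\log n$ are $h^{o(1)}$, a range that includes the graphs behind the lower bound.

Our proof studies the \emph{closure} of a set $X$, that is, the set of vertices that can be uniquely described once the vertices of $X$ are individualized. Grohe, Neuen and Wiebking \cite{GNW} use a closure operator of this kind to decompose graphs with an excluded minor. Their operator may split small color classes for free, which is not possible here. We show that some small set has a closure that is a balanced separator. The separator itself may be very large.

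The first ingredient concerns flat walls, the locally planar parts of a graph. By a theorem of Tutte \cite{Tutte}, the faces of a $3$-connected planar graph are its induced non-separating cycles. This description fails locally, because such a cycle may leave the planar part. We collect the faces in $O(\log n)$ rounds, in a way that lets false faces advance only a constant distance per round. The center of a flat wall of logarithmic size then lies in the closure of three vertices. This is a local and definable counterpart of the uniqueness of embeddings of logarithmic representativity \cite{ST}. So each maximal flat region can be cut at constant cost, and we contract it.

If the contracted graph still has large tree-width, we obtain a subgraph of large tree-width none of whose walls is flat. The second ingredient turns this subgraph into an expander minor with only a polylogarithmic loss. Applying the Grid Theorem and then the Flat Wall Theorem to the whole subgraph would lose a polynomial factor (see \cite{Haj,KTW}), so we apply them only to walls of polylogarithmic size. Each application yields a place where a few paths can cross. To combine these places we adapt techniques from disjoint-paths routing: the random splitting of a graph due to Rao and Zhou \cite{RZ}, well-linked clusterings as in \cite{Andrews,Chuzhoy}, and the cut-matching game \cite{KRV}.

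\paragraph{Organization of the Paper.}
Section~\ref{sec:prelim} lists the notation and the known results we use. Section~\ref{sec:strategy} states the two technical theorems, which are proved in Sections~\ref{sec:flat} and~\ref{sec:minor}. Section~\ref{sec:wl} derives Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Graphs are finite and undirected. They are simple, except for some auxiliary graphs in Section~\ref{sec:minor}. Logarithms are binary. For $U\subseteq V(G)$ we write $N(U)$ for the set of \emph{neighbors} of $U$ outside $U$, and $\partial U$ for the set of \emph{boundary edges}, which have exactly one end in $U$. Both $|N(\cdot)|$ and $|\partial(\cdot)|$ are submodular. A \emph{separation} is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$.

The \emph{torso} of $G$ on $X\subseteq V(G)$ is obtained from $G[X]$ by making $N(Z)$ a clique for every component $Z$ of $G-X$. If $U$ is connected in $G$, then $U\cap X$ is empty or connected in the torso.

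A set $T\subseteq V(G)$ is \emph{$\alpha$-well-linked} if $|\partial Y|\ge\alpha\min\{|T\cap Y|,|T\setminus Y|\}$ for all $Y\subseteq V(G)$. A graph has \emph{expansion $\alpha$} if its whole vertex set is $\alpha$-well-linked. The next observation follows by repeatedly cutting a lowest subtree of weight at least $g$ off a rooted spanning tree, and merging the remainder with an adjacent part.

\begin{lemma}\label{la:group}
A connected graph of maximum degree $\Delta$, with vertex weights in $[0,g]$ that sum to at least $g$, can be partitioned into connected sets of weight between $g$ and $(\Delta+2)g$.
\end{lemma}

\subsection{Minors and Walls}

A \emph{model} of $F$ in $G$ assigns disjoint connected \emph{branch sets} to the vertices of $F$ such that adjacent vertices receive adjacent sets.

We use the usual terminology for walls \cite{RS13}. An \emph{$r$-wall} $W$ is a subdivided hexagonal grid with $r$ rows and $r$ columns, a perimeter $C$, and four corners on $C$. The \emph{interior} of $W$ in $G$ is the component of $G-V(C)$ that contains $W-V(C)$. The \emph{compass} consists of $C$, the interior, and the edges between them. The wall is \emph{flat in $G$} if the compass has no two disjoint paths joining the two pairs of opposite corners.

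A subwall is \emph{inner} if it avoids the two outermost rows and columns on each side. We use the following standard facts (see \cite{RS13}). An inner subwall $W'$ of a flat wall $W$ is flat, and its compass lies in the interior of $W$ and meets $W$ only in $W'$. Consequently, disjoint inner subwalls of $W$ have disjoint compasses.

\begin{theorem}[\cite{Seymour}]\label{thm:two-paths}
The compass $K$ of a flat wall contains disjoint, pairwise non-adjacent vertex sets, called \emph{flaps}, that contain no corner and have at most three neighbors in $K$ each, such that identifying each flap to a single vertex makes $K$ planar.
\end{theorem}

\begin{theorem}[\cite{KTW}]\label{thm:flat-wall}
For all $t,r$ there are $a=t^{O(1)}$ and $\sigma=(tr)^{O(1)}$ such that, for every $\sigma$-wall $W$ in a graph $G$, one of the following holds. Either $G$ has a $K_t$-model in which every branch set meets at least $t$ rows or at least $t$ columns of $W$, or there are a set $A$ of at most $a$ vertices and an $r$-subwall of $W$ that avoids $A$ and is flat in $G-A$.
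\end{theorem}

\begin{theorem}[{\cite[Section~5]{RS13}}]\label{thm:link}
Let $Z\subseteq V(G)$ and fix a $K_t$-model in $G$ with $t\ge2|Z|$. Suppose there is no separation $(A,B)$ of order less than $|Z|$ with $Z\subseteq A$ and a branch set contained in $B\setminus A$. Then for every partition $Z_1,\dots,Z_j$ of $Z$ there are disjoint connected sets $T_1,\dots,T_j$ with $T_i\cap Z=Z_i$.
\end{theorem}

\begin{theorem}\label{thm:tw}
Let $G$ be a graph with at most $n$ vertices.
\begin{enumerate}[label=(\alph*)]
\item\label{i:wl} $G$ has a $1$-well-linked set of size at least $\tw(G)/4$ \cite{Reed}.
\item\label{i:cubic} $G$ has a subgraph of maximum degree at most $3$ and tree-width $\Omega(\tw(G)/(\log n)^{O(1)})$ \cite{CC15}.
\item\label{i:ep} If $G$ has at most $\nu$ disjoint $\sigma$-walls, then deleting some $\nu(\sigma\log n)^{O(1)}$ vertices leaves a graph of tree-width $\sigma^{O(1)}$ \cite{CC13,CC16}.
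\item\label{i:ast} If $G$ excludes $K_t$ as a minor, then $\tw(G)=O(t^{3/2}\sqrt n)$ \cite{AST}.
\item\label{i:prs} For all $t$ and $\ell$, either $G$ has a $K_t$-model with branch sets of radius $O(\ell\log n)$, or deleting some $O(|V(G)|/\ell+t^2\ell\log n)$ vertices leaves components with at most $\frac23|V(G)|$ vertices \cite{PRS}.
\end{enumerate}
\end{theorem}

\subsection{Cuts, Flows and Expanders}

\begin{theorem}\label{thm:flows}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{i:karger} A connected $n$-vertex multigraph with minimum cut $c$ has $n^{O(x)}$ cuts of size at most $xc$, for every $x\ge1$ \cite{KS}.
\item\label{i:confluent} Suppose every non-sink vertex of an $n$-vertex graph can send one unit of flow to a set of sinks such that every vertex, including the sinks, carries at most $c$ units in total. Then the vertex set can be partitioned into connected sets, each consisting of one sink and at most $c(1+\ln n)$ other vertices \cite{Confluent}.
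\item\label{i:krv} Consider the following game on an even number $N$ of points. In each round one player chooses a bisection, and the opponent adds a perfect matching between its two halves. The first player can force the union of the matchings to have expansion $1/2$ within $O(\log^2N)$ rounds \cite{KRV}.
\item\label{i:cn} An $N$-vertex graph of maximum degree $\Delta$ and expansion $\alpha<1$ contains every graph $F$ with $\|F\|\le\frac{N}{c\log N}(\alpha/\Delta)^c$ as a minor, where $c$ is an absolute constant \cite{CN}.
\end{enumerate}
\end{theorem}

\subsection{Counting Logic and the Closure Operator}

Let $\mathsf C^k$ be the $k$-variable fragment of first-order logic with counting quantifiers. It \emph{identifies} a vertex-colored graph $G$ if every graph that satisfies the same $\mathsf C^k$-sentences is isomorphic to $G$. The WL dimension of $G$ is at most $k$ if and only if $\mathsf C^{k+1}$ identifies $G$ \cite{CFI}.

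Fix a sufficiently large absolute constant $k_0$. A relation on $V(G)$ is \emph{definable} if it is defined by a $\mathsf C^{k_0}$-formula. The formula may depend on $G$, and its length is irrelevant. Thus reachability in a definable graph and the size of a definable set can be expressed. Moreover, a fixed definition of a relation of bounded arity can be iterated any number of times, because variables can be reused.

The \emph{closure} $\cl(X)$ of $X\subseteq V(G)$ consists of all vertices that are the unique solution of a $\mathsf C^{k_0}$-formula with constants for the vertices of $X$. An atomic formula that mentions a constant for a vertex of $\cl(X)$ can be rewritten using the formula defining that vertex. Hence $\cl(\cl(X))=\cl(X)$.

\section{The Strategy}\label{sec:strategy}

We aim for a small set $X$ such that all components of $G-\cl(X)$ are smaller than $G$ by a constant factor. Our first technical theorem describes the only obstruction. Throughout, $n\ge2$ and $\Delta\ge3$.

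\begin{theorem}\label{thm:closure}
There is $s=O(\log n)$ such that the following holds. Let $G$ be a connected graph with $N\le n$ vertices and maximum degree at most $\Delta$, and let $k\ge1$. Then
\begin{enumerate}[label=(\roman*)]
\item\label{i:sep} there is a set $X$ of at most $9k$ vertices such that every component of $G-\cl(X)$ has at most $0.99N$ vertices, or
\item\label{i:obs} $G$ has a connected minor $G_2$ of maximum degree at most $\Delta$ with a subgraph $H$ of tree-width $\Omega(k/(\log n)^{O(1)})$ such that no $s$-wall of $H$ is flat in $G_2$.
\end{enumerate}
\end{theorem}

The second theorem shows that this obstruction contains large minors.

\begin{theorem}\label{thm:minor}
Let $G$ be a connected graph with at most $n$ vertices and maximum degree at most $\Delta$, and let $s\ge5$. Let $H\subseteq G$ be a subgraph such that no $s$-wall of $H$ is flat in $G$. If $G$ excludes $F$ as a minor, then $\tw(H)\le\|F\|\cdot(s\Delta\log n)^{O(1)}$.
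\end{theorem}

Note that $H$ itself may be planar. The crossings have to be found in $G$.

\section{Fixing the Flat Parts of a Graph}\label{sec:flat}

In this section we prove Theorem~\ref{thm:closure}. We may assume that deleting at most four vertices from $G$ always leaves a component with more than $0.99N$ vertices, since otherwise \ref{i:sep} holds. Call a vertex set \emph{light} if it has at most $N/2$ elements. A light set with at most four neighbors has fewer than $0.01N$ elements. So the union of two such sets is light.

\subsection{Removing Separators of Size at Most Three}

Let $X_2$ be the set of vertices that lie in no connected light set with at most two neighbors. If two such sets intersect or are adjacent, and neither contains the other, then each has a neighbor in the other. So their union is again such a set. Hence every component of $G-X_2$ is light and has at most two neighbors.

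Let $G_2$ be the torso of $G$ on $X_2$. It is a connected minor of $G$ of maximum degree at most $\Delta$. For $U\subseteq X_2$ let $\langle U\rangle$ be the union of $U$ and all components of $G-X_2$ with a neighbor in $U$. Then $N_G(\langle U\rangle)=N_{G_2}(U)$. We call $U$ \emph{light in $G_2$} if $\langle U\rangle$ is light. By the definition of $X_2$,
\begin{equation}\label{eq:3conn}
\text{every non-empty light set in $G_2$ has at least three neighbors.}
\end{equation}
A \emph{cell} is a non-empty light set in $G_2$ with exactly three neighbors. A cell need not be connected, but by \eqref{eq:3conn} each of its components is adjacent to all three neighbors.

\begin{lemma}\label{la:cells}
Distinct inclusion-maximal cells are disjoint and are joined by at most one edge.
\end{lemma}

\begin{proof}
Let $U\ne U'$ be maximal cells. Their union is light, so it has at least four neighbors. If they intersect, submodularity gives $|N(U\cap U')|\le2$, contradicting \eqref{eq:3conn}. So they are disjoint, and $4\le|N(U\cup U')|\le6-|N(U)\cap U'|-|N(U')\cap U|$ gives the second statement.
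\end{proof}

Let $U$ be a maximal cell with neighbors $a_1,a_2,a_3$. If $a_i$ has a unique neighbor in $U$, call it $b_i$. Otherwise let $b_i\coloneqq a_i$; in this case $a_i$ lies in no cell by Lemma~\ref{la:cells}. The \emph{core} of $U$ is $U\setminus\{b_1,b_2,b_3\}$. Its neighbors are among the $b_i$, and these lie in no core.

Let $X_3$ be obtained from $X_2$ by removing all cores, and let $\Gamma$ be the torso of $G_2$ on $X_3$. Every component of $G_2-X_3$ is a cell. The graphs $G_2$ and $\Gamma$ are definable in $G$, since their definitions only quantify over at most three separating vertices and count the vertices in the resulting components.

\subsection{Defining Faces}

A cycle of $\Gamma$ is \emph{peripheral} if it is induced and deleting its vertices leaves $\Gamma$ connected. We define sets $\emptyset=\CC_0\subseteq\CC_1\subseteq\cdots$ of peripheral cycles. Given $\CC_i$, a cycle $C$ is \emph{forced} at $v\in V(C)$ if the edges at $v$ that lie on fewer than two cycles of $\CC_i$ are exactly the two edges of $C$ at $v$. We obtain $\CC_{i+1}$ from $\CC_i$ by adding all peripheral cycles that are forced at all but at most $36$ of their vertices. Let $\rho\coloneqq\lceil\log 2n\rceil+1$ and $\CC\coloneqq\CC_\rho$.

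A cycle added in some round is determined by one of its edges together with its edges at the unforced vertices. So it can be named by the round and a tuple of bounded length. By induction on the round, the relation between names and the edges of the named cycles is definable.

The \emph{link} of $v$ is the multigraph on $N_\Gamma(v)$ that has an edge $uw$ for every cycle of $\CC$ containing the path $uvw$. The vertex $v$ is \emph{clean} if its link is a cycle of length at least three. A \emph{region} is the vertex set of a component of the subgraph of $\Gamma$ induced by the clean vertices.

\begin{lemma}\label{la:region}
For every region $R$ there are three vertices whose closure contains $R\cup N_\Gamma(R)$.
\end{lemma}

\begin{proof}
Choose $v\in R$ and an edge $uw$ of its link. Walking around the link shows that $N_\Gamma(v)\subseteq\cl(\{u,v,w\})$. Let $v'$ be a clean neighbor of $v$ and let $u'v'$ be an edge of the link of $v$. Exactly one cycle of $\CC$ contains $u'vv'$. Its next vertex $w'$ therefore lies in the closure, and $vw'$ is an edge of the link of $v'$. So we can repeat the argument at $v'$, and eventually at every vertex of $R$.
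\end{proof}

The next lemma provides clean vertices. Let $O\subseteq V(\Gamma)$ be a connected set such that $\Gamma-O$ is connected and every non-empty set disjoint from $O$ has at least three neighbors in $\Gamma$. Suppose that the graph $\Gamma/O$, obtained by contracting $O$ to a vertex $o$, is planar, and fix a drawing. The \emph{depth} of $v$ is the least $j$ for which there is a sequence $o=v_0,\dots,v_j=v$ in which consecutive vertices lie on a common face.

\begin{lemma}\label{la:faces}
Every vertex of depth greater than $40\rho+1$ is clean.
\end{lemma}

\begin{proof}
The graph $\Gamma/O$ is $2$-connected, so we identify faces with the cycles bounding them. Call a face \emph{proper} if it avoids $o$.

Every proper face $C$ is peripheral in $\Gamma$. Indeed, all bridges of $C$ lie on the same side of $C$. So a bridge other than the one containing $o$ has all its attachments on a segment between two consecutive attachments $u,v$ of the latter. Then $\{u,v\}$ separates a non-empty set from $o$, which is impossible. Conversely, a peripheral cycle that avoids $O$ has nothing on the side not containing $o$, so it is a face. Finally, if two proper faces share vertices $u$ and $v$, then the closed curve through $u$, $v$ and both faces separates no vertex from $o$, so $uv$ is an edge of both faces. Hence two proper faces share at most two vertices.

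We peel off the proper faces in rounds. Let $\CP_0\coloneqq\emptyset$. Call the proper faces outside $\CP_i$ \emph{remaining}, and obtain $\CP_{i+1}$ by adding each remaining face that has at most $36$ vertices on other remaining faces. Suppose $m$ faces remain. By planarity and the previous paragraph, at most $6m$ vertices lie on exactly two of them. Suppose $y$ vertices lie on at least three. They have between $3y$ and $2(m+y)$ incidences with remaining faces, and thus at most $6m$. In total there are at most $18m$ incidences with shared vertices. So each round peels at least half of the remaining faces, and $\CP_\rho$ contains all proper faces.

Let $t_i\coloneqq40i+1$. We prove by induction on $i$ that
\begin{enumerate}[label=(\arabic*)]
\item every cycle of $\CC_i$ with a vertex of depth greater than $t_i$ is a face, and
\item every face of $\CP_i$ with a vertex of depth greater than $t_i$ belongs to $\CC_i$.
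\end{enumerate}
Assume this holds for $i$, and let $v$ have depth greater than $t_i$. All faces at $v$ are proper, and $v$ has degree at least three. By (1), a cycle is forced at $v$ if and only if exactly one face $f(v)$ at $v$ is missing from $\CC_i$ and the cycle uses the two edges of $f(v)$ at $v$. If a cycle is forced at two consecutive such vertices $v,w$, then exactly one face at the edge $vw$ is missing, so $f(v)=f(w)$.

Let $C\in\CC_{i+1}\setminus\CC_i$ have a vertex of depth greater than $t_{i+1}$. The unforced vertices cut $C$ into at most $36$ segments. Walk along $C$ from the deep vertex. As long as the depth exceeds $t_i+1$, each segment follows a single face and thus decreases the depth by at most one. So the depth always exceeds $t_i+1$. Hence $C$ avoids $O$ and is a face, which proves (1).

For (2), let $C\in\CP_{i+1}\setminus\CC_i$ have a vertex of depth greater than $t_{i+1}$. At all but at most $36$ of its vertices, all other faces lie in $\CP_i$ and hence in $\CC_i$. At these vertices $C$ is forced, so $C\in\CC_{i+1}$.

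Thus the cycles of $\CC$ through a vertex of depth greater than $t_\rho$ are exactly the faces at that vertex, and its link is a cycle.
\end{proof}

\subsection{Contracting the Regions}

For a region $R$ let $R^+$ be the union of $R$ and all components of $G_2-X_3$ with a neighbor in $R$. The neighbors of such a component form a clique of $\Gamma$. So the sets $R^+$ are disjoint, and they are connected in $G_2$. A \emph{part} is a set $R^+$, or a component of $G_2-X_3$ that is contained in no such set.

\begin{lemma}\label{la:no-flat}
There is $s=O(\log n)$ such that the following holds. Let $H\subseteq G_2$ have maximum degree at most $3$. Suppose that every part induces a forest in $H$ and contains at most one vertex of degree $3$ in $H$. Then no $s$-wall of $H$ is flat in $G_2$.
\end{lemma}

\begin{proof}
Suppose there is such a wall, and take two disjoint inner subwalls of size $\lfloor s/3\rfloor$. If $U$ has at most three neighbors and is not light, then $|\langle U\rangle|>0.99N$. So two such sets intersect or are adjacent, and only one of the two interiors can contain one. Let $W$ be a subwall whose interior contains none.

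Choose concentric subwalls $W=W_1,W_2,\dots,W_m$ with $m\coloneqq40\rho+30$, each inner in the previous one, such that $W_m$ has size at least $50$. Let $C_j$ be the perimeter of $W_j$ and $I_j$ its interior in $G_2$. Then $N(I_j)\subseteq V(C_j)$ and $I_{j+1}\cup V(C_{j+1})\subseteq I_j$. Fix flaps for $W$ as in Theorem~\ref{thm:two-paths}.

Let $Y$ be a component of a cell or of a flap. If $Y$ contained a row of $W$, it would contain all but at most three rows and columns. This is impossible for a flap, because there are four disjoint paths in $W$ from the corners to these rows and columns. It is impossible for a cell, because a maximal cell has at most three vertices in $X_3$ and so induces a subgraph of $H$ of tree-width at most four. It follows that $Y$ has two neighbors on every cycle $C_j$ that it meets. Therefore
\begin{equation}\label{eq:confined}
\text{every component of a cell or of a flap meets at most one of the cycles $C_j$.}
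\end{equation}

\begin{claim}
$\Gamma[X_3\cap I_{15}]$ is planar.
\end{claim}

\begin{proof}
Let $P$ be the union of $I_{15}$ and all maximal cells that meet $I_{15}$ or are adjacent to it. By \eqref{eq:confined}, $P\subseteq I_{10}$, and every flap that meets $P$ lies in $I_5$. Such a flap is light by the choice of $W$. So it is a cell, and it lies in a maximal cell contained in $P$.

Identify each maximal cell in $G_2[P]$ to a single vertex. The result is a minor of the planar graph from Theorem~\ref{thm:two-paths}, since for a disconnected cell it suffices to keep one component. The new vertices have degree at most three, so we can replace them by triangles and remain planar.

For a maximal cell $U$, every edge of $\Gamma$ that has an end in $U$ or is created by the core of $U$ has the form $a_ib_i$ or $b_ib_j$. Let the vertices of the triangle of $U$ represent $b_1,b_2,b_3$, and contract the corresponding edge whenever $b_i=a_i$ or $b_i=b_j$. The resulting planar graph contains $\Gamma[X_3\cap I_{15}]$.
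\end{proof}

Let $O\coloneqq X_3\setminus I_{20}$. The set $I_{20}$ and its complement are connected in $G_2$, so $O$ and $\Gamma-O$ are connected. The set $X_3\cap(I_{15}\setminus I_{20})$ is connected as well, and by \eqref{eq:confined} it contains all neighbors of $X_3\cap I_{20}$ in $\Gamma$. So $\Gamma/O$ is planar by the claim. If a non-empty set disjoint from $O$ had at most two neighbors in $\Gamma$, then adding the adjacent components of $G_2-X_3$ would give a subset of $I_1$ that violates \eqref{eq:3conn}. Thus Lemma~\ref{la:faces} applies.

For $22\le j\le m-2$, the vertices of $C_j$ in $X_3$ form a cycle of $\Gamma-O$. The portions of $W$ inside and outside $C_j$ give two disjoint connected subgraphs of $\Gamma/O$ that avoid this cycle and attach to it in four alternating places. So they are drawn on different sides of it. Hence every vertex of $W_m$ in $X_3$ has depth at least $m-23>40\rho+1$ and is clean. These vertices are connected in $\Gamma$, so $W_m$ lies in a single set $R^+$. But $W_m$ has more than one vertex of degree $3$, a contradiction.
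\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Let $\widehat G$ be obtained from $G_2$ by contracting every part. Suppose first that $\tw(\widehat G)\ge k$. Take a subgraph as in Theorem~\ref{thm:tw}\ref{i:cubic}, and replace each contracted vertex by a minimal tree in its part that connects the at most three incident edges. The resulting graph $H\subseteq G_2$ satisfies \ref{i:obs} by Lemma~\ref{la:no-flat}.

Now let $\tw(\widehat G)<k$. Give every vertex of $G$ weight one, distribute the weight of each component of $G-X_2$ equally among its one or two neighbors, and add up the weights in each part. There is a set $S$ of at most $3k$ vertices of $\widehat G$ such that every component of $\widehat G-S$ has weight at most $N/3$. We build $X$ from $S$. For a part $R^+$ we take the three vertices from Lemma~\ref{la:region}, for any other part we take its three neighbors, and for an uncontracted vertex we take the vertex itself.

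Let $Q$ be a component of $G-\cl(X)$. If $Q$ avoids $X_2$, then it is light. Otherwise $Q\cap X_2$ is connected in $G_2$ and $Q\subseteq\langle Q\cap X_2\rangle$. If $Q$ meets a part in $S$, then $Q\cap X_2$ lies in a component of $G_2-X_3$, and $Q$ is light again. In the remaining case $Q\cap X_2$ lies in a component of $\widehat G-S$, so $|Q|\le2N/3$. Hence \ref{i:sep} holds.
\end{proof}

\section{Finding Minors in the Absence of Flat Walls}\label{sec:minor}

In this section we prove Theorem~\ref{thm:minor}. We first add some paths of $G$ to $H$ that witness non-flatness. We then partition the resulting graph into clusters and show that several paths can cross inside every cluster with a large boundary. Finally, we split the graph into many well-connected pages that overlap only in such clusters, and play one round of the cut-matching game in each page.

Let $\lambda\coloneqq s\Delta\log n$. By Theorem~\ref{thm:tw}\ref{i:wl}, $H$ has a $1$-well-linked set of size at least $\tw(H)/4$. Attach a new leaf to each of its vertices, in both $H$ and $G$, and let $T$ be the set of these \emph{terminals}. Then $T$ is $1$-well-linked, and flatness is not affected. We adjust $n$ and $\Delta$ accordingly. The minor constructed below will not use the new leaves. We assume that $|T|$ exceeds a sufficiently large power of $\lambda$, as otherwise there is nothing to prove.

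Let $L=O(\log^2n)$ bound the number of rounds in Theorem~\ref{thm:flows}\ref{i:krv}, and set
\[
z\coloneqq2L+2,\qquad\alpha\coloneqq\frac1{5\log(\Delta n)},\qquad q\coloneqq\lceil2z\Delta/\alpha\rceil .
\]
We later choose $\sigma,d_0,\Delta',D,M$, in this order. Each is at most $\poly$ and depends only on the parameters before it.

\subsection{Sites and Jumps}

Delete edges and isolated vertices from $H$ until it is minimal subject to $T$ being $1$-well-linked. Then $H$ is connected.

\begin{lemma}\label{la:minimal}
If $Z\subseteq V(H)\setminus T$ and $|\partial_HZ|\le q$, then $\tw(H[Z])\le40q$.
\end{lemma}

\begin{proof}
Otherwise $H[Z]$ has a $1$-well-linked set $A$ with $|A|\ge10q$. Let $Z'\subseteq Z$ be inclusion-minimal with $|\partial Z'|\le q$ and $|Z'\cap A|>q$. Then $|A\setminus Z'|\le q$, so $|Z'\cap A|\ge9q$ and some edge $e$ has both ends in $Z'$. By the minimality of $H$ there is a set $Y$ with $e\in\partial Y$ and $|\partial Y|=\min\{|T\cap Y|,|T\setminus Y|\}$. As $Z'$ contains no terminal, $|\partial(Y\cup Z')|\ge|\partial Y|$. Submodularity gives $|\partial(Z'\cap Y)|\le q$, and symmetrically $|\partial(Z'\setminus Y)|\le q$. One of these two proper subsets of $Z'$ contains more than $q$ vertices of $A$, a contradiction.
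\end{proof}

Let $a$ be the bound from Theorem~\ref{thm:flat-wall} for $t=3z$. Choose $\sigma\ge100q$ so large that the flat subwall provided by that theorem contains $\Delta a+3$ disjoint inner subwalls of size $3s+20$. Fix a family of disjoint $\sigma$-walls in $H$ of maximum cardinality, and call them \emph{sites}. In every site fix disjoint $(s+4)$-subwalls, called \emph{blocks}, such that every $(3s+20)$-subwall contains a block as an inner subwall. For a block $W$ let $W^\circ$ be its central $s$-subwall, and let $K_W$ be the vertex set of the compass of $W$ in $H$.

A block $W$ is \emph{isolated} if $K_W$ meets the union of all sites only in $W$. The sets $K_W$ of isolated blocks are pairwise disjoint. For an isolated block let $G_W$ be the subgraph of $G$ induced by $K_W$ and all components of $G-V(H)$ whose neighbors lie in $K_W$. An \emph{exit} of $W$ is a path of $G$ with no edge and no inner vertex in $H$ that leads from a vertex of $K_W$ in the interior of $W^\circ$ in $G_W$ to a vertex of $V(H)\setminus K_W$. For every isolated block that has an exit we choose one, and call its first vertex the \emph{origin} of the block.

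If several chosen exits pass through the same component of $G-V(H)$, we replace them by one tree through that component whose leaves are their origins. These trees and the remaining chosen exits are the \emph{jumps}. Each origin is still joined by its jump to a vertex of $H$ outside the corresponding set $K_W$. Let $H^+$ be the union of $H$ and all jumps. From now on, boundary edges of subsets of $V(H^+)$ refer to $H^+$.

\begin{lemma}\label{la:few-jumps}
Suppose $U\subseteq V(H^+)$ has $d$ boundary edges and meets at most $x$ sites. Then deleting at most $2\sigma^2x+3d$ vertices turns $H^+[U]$ into the disjoint union of a subgraph of $H$ and a forest.
\end{lemma}

\begin{proof}
We delete all leaves of jumps in $U$. If the origin of $W$ lies in $U$, then the site of $W$ meets $U$, or $H[K_W]$ contains a boundary edge of $U$. So $U$ contains at most $\sigma^2x+d$ origins. Every other leaf is the end of an exit that has its origin in $U$ or contains a boundary edge. There are at most $\sigma^2x+2d$ such exits.
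\end{proof}

For $U\subseteq V(H^+)$ let $G_U$ be the subgraph of $G$ induced by $U$ and all components of $G-V(H^+)$ whose neighbors lie in $U$. Disjoint sets $U$ give disjoint graphs $G_U$. A \emph{boundary vertex} of $U$ is a vertex of $U$ incident with a boundary edge.

\begin{lemma}\label{la:sites}
Let $U$ be connected in $H^+$, with $d\ge1$ boundary edges, and suppose $U$ contains more than $2d$ sites. Then $G_U$ has a $K_{3z}$-model in which every branch set meets at least $3z$ rows or at least $3z$ columns of one fixed site contained in $U$.
\end{lemma}

\begin{proof}
Suppose not, and consider a site contained in $U$. By Theorem~\ref{thm:flat-wall} it has $\Delta a+3$ subwalls of size $3s+20$ that are flat in $G_U-A$ and have disjoint compasses, where $|A|\le a$. Three of these compasses contain no neighbor of $A$. The corresponding subwalls are flat in $G_U$, with the same compasses.

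\begin{claim}
Each of the three compasses contains a boundary vertex of $U$ or a vertex of another site.
\end{claim}

\begin{proof}
Let $W^+$ be one of the subwalls, and suppose its compass $K^+$ contains neither. Then a path of $H^+$ that starts in the interior of $W^+$ stays in $K^+$ until it reaches the perimeter of $W^+$. Let $W$ be a block that is an inner subwall of $W^+$. It follows that $K_W$ lies in the compass of $W$ in $G_U$, so $W$ is isolated. It also follows that every jump with a leaf in $K_W$ lies in $U$. Hence $G_W\subseteq G_U$.

Suppose $W$ has an origin. Follow a path in the interior of $W^\circ$ in $G_W$ from the center of $W^\circ$ to the origin. Continue along the jump to a vertex of $V(H)\setminus K_W$, and then along a shortest path of $H$ to $K_W$. This last path ends on the perimeter of $W$. Stop at the first vertex on the perimeter of $W$ or of $W^+$. The resulting walk lies in $G_U$ and avoids the perimeter of $W^\circ$. This is impossible, since the compass of $W^\circ$ in $G_U$ meets $W^+$ only in $W^\circ$.

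So $W$ has no exit. Moreover, the interior of $W^\circ$ in $G_W$ avoids the perimeter of $W$, so no edge of $H$ leads from it out of $K_W$. Therefore $W^\circ$ has the same compass in $G$ as in $G_W\subseteq G_U$. Thus $W^\circ$ is flat in $G$, contrary to the assumption of Theorem~\ref{thm:minor}.
\end{proof}

We finish with the counting argument of Burton and Keane \cite{BK}. A compass that meets another site contains either that whole site or a boundary vertex. Contract all sites contained in $U$, and take a minimal tree in the resulting minor of $G_U$ that contains these sites and all boundary vertices. By the claim, every site without a boundary vertex has degree at least three in the tree. So the tree has at most $d$ leaves, and there are at most $d$ such sites. At most $d$ further sites contain a boundary vertex, a contradiction.
\end{proof}

\subsection{Clusters and Hubs}

A \emph{cluster} is a set $U\subseteq V(H^+)\setminus T$ that is connected in $H^+$ and has the following property. For every $Y\subseteq U$, the number of edges of $H^+$ between $Y$ and $U\setminus Y$ is at least $\alpha\min\{|\partial U\cap\partial Y|,|\partial U\setminus\partial Y|\}$. A clique model in $G_U$ is \emph{anchored} if there is no separation $(A,B)$ of $G_U$ of order at most $z$ with a branch set in $B\setminus A$ and $|\partial(B\cap U)|\le q$.

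\begin{lemma}\label{la:anchored}
There is $d_0=\poly$ with $d_0\ge q$ such that, for every cluster $U$ with $d\ge d_0$ boundary edges, $G_U$ has an anchored clique model with at least $3z$ branch sets.
\end{lemma}

\begin{proof}
If $U$ contains more than $2d$ sites, take the model from Lemma~\ref{la:sites}. Let $(A,B)$ be a separation of order at most $z$ with a branch set in $B\setminus A$. Some row or column met by this branch set avoids $A\cap B$ and so lies in $B$. Then all but at most $z$ rows and $z$ columns of the site lie in $B$. They form a subgraph of $H$ of tree-width greater than $40q$. So $|\partial(B\cap U)|>q$ by Lemma~\ref{la:minimal}.

Now suppose $U$ contains at most $2d$ sites. Consider any $Y\subseteq U$ with $|\partial Y|\le q$. By Lemma~\ref{la:minimal} it contains no site, so it meets at most $q$ sites. Lemmas~\ref{la:minimal} and~\ref{la:few-jumps} give $\tw(H^+[Y])\le2\sigma^2q+43q$. Hence every $K_t$-model in $H^+[U]$ with $t\coloneqq2\sigma^2q+43q+3z$ is anchored, and it remains to find one.

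The set $U$ meets at most $3d$ sites. As the family of sites has maximum cardinality, $H[U\cap V(H)]$ has at most $3d$ disjoint $\sigma$-walls. By Theorem~\ref{thm:tw}\ref{i:ep} and Lemma~\ref{la:few-jumps}, there is a set $X\subseteq U$ of size $d\poly$ that contains all boundary vertices and for which $H^+[U]-X$ has tree-width $w\le\poly$.

In a rooted tree decomposition of this graph of width $w$, mark one bag for each neighbor of $X$, and close the marked bags under lowest common ancestors. Adding their vertices to $X$ gives a set $X'$ of size $d\poly$ such that every component of $H^+[U]-X'$ has at most $2w+2$ neighbors. Contract these components. We obtain a multigraph with $d\poly$ vertices and maximum degree $\poly$.

Since $U$ is a cluster, every vertex set that separates the boundary edges of $U$ in a balanced way has size at least $d/\poly$ in this multigraph. So its tree-width is at least $d/\poly$. If it has no $K_t$ minor, then Theorem~\ref{thm:tw}\ref{i:ast} gives $d/\poly\le\poly\sqrt d$, that is, $d\le\poly$. We choose $d_0$ larger than this bound.
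\end{proof}

A cluster with at least $d_0$ boundary edges is a \emph{hub}. Using Lemma~\ref{la:group}, we partition each hub $U$ into \emph{groups} that are connected in $H^+$ and are incident with between $q$ and $(\Delta+2)q$ edges of $\partial U$.

\begin{lemma}\label{la:hub}
Let $Z_0,\dots,Z_L$ be subsets of a hub $U$ of size at most two such that no group meets two of them. Then $G_U$ has disjoint connected sets containing the non-empty sets $Z_i$, one for each.
\end{lemma}

\begin{proof}
Fix a model from Lemma~\ref{la:anchored}. Among the separations $(A,B)$ of $G_U$ with $\bigcup_iZ_i\subseteq A$ and a branch set in $B\setminus A$, choose one of minimum order. Then $S\coloneqq A\cap B$ has size at most $z$.

Every group that meets some $Z_i$ also meets $S$. Otherwise it lies in $A\setminus B$, so at least $q$ edges of $\partial U$ leave from $U\setminus B$. At most $z\Delta<\alpha q$ edges join $U\setminus B$ to $B\cap U$. As $U$ is a cluster, at most $z\Delta/\alpha$ edges of $\partial U$ leave from $B\cap U$. So $|\partial(B\cap U)|\le q$, although the model is anchored.

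The at least $2z$ branch sets that avoid $S$ lie in $B\setminus A$. By the minimality of the order, Theorem~\ref{thm:link} applies to $S$ in $G_U[B]$. Let $S_i$ consist of the vertices of $S$ in groups that meet $Z_i$, and let the other vertices of $S$ form singleton classes. We obtain disjoint connected sets $T_i\subseteq B$ with $T_i\cap S=S_i$. For each vertex of $Z_i$, add to $T_i$ a shortest path inside its group from this vertex to $S$. These paths lie in $A$, and different indices $i$ use different groups.
\end{proof}

Let $M\ge\Delta$ be a parameter to be fixed in the next subsection. Among all partitions of $V(H^+)\setminus T$ into clusters with at most $M$ boundary edges each, fix one with the fewest edges between distinct clusters. Such partitions exist because single vertices are clusters. From now on, clusters and hubs are members of this partition.

\begin{lemma}\label{la:clustering}
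If $Y$ is a union of clusters and $|\partial Y|\le M$, then at most $|\partial Y|$ edges join distinct clusters inside $Y$.
\end{lemma}

\begin{proof}
Starting from $Y$, split sets into components, and along cuts that violate the definition of a cluster, for as long as possible. Consider a cut with $c<\alpha x$ edges that divides the $d=x+y$ boundary edges of a set into $x\le y$. The two new sets have $x+c\le0.6d$ and $y+c\le d$ boundary edges. So the sum of $|\partial U|\log|\partial U|$ over all current sets $U$ changes by at most
\[
2c\log d+(x+c)\log0.6\le2c\log(\Delta n)-0.7c/\alpha\le-c\log(\Delta n).
\]
Splitting into components does not increase the sum, and initially it is at most $|\partial Y|\log(\Delta n)$. So $Y$ has a partition into admissible clusters that cuts at most $|\partial Y|$ edges. The lemma follows from the choice of our partition.
\end{proof}

We now define an auxiliary multigraph $\Phi$. Its vertices are the terminals, the clusters that are not hubs, and the groups of all hubs. Every edge of $H^+$ that does not lie inside a cluster gives a \emph{real} edge of $\Phi$. On the groups of each hub we add \emph{virtual} edges that form a graph of expansion $1$ and constant maximum degree. The maximum degree of $\Phi$ is less than some $\Delta'=\poly$ that does not depend on $M$. Let $\beta\coloneqq1/(10\Delta')$.

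\begin{lemma}\label{la:sse}
The set $T$ is $\beta$-well-linked in $\Phi$, and $|\partial_\Phi Y|\ge\beta\min\{|Y|,|V(\Phi)\setminus Y|,M\}$ for all $Y\subseteq V(\Phi)$.
\end{lemma}

\begin{proof}
We may assume that $Y$ contains at most half of the terminals. Let $c\coloneqq|\partial_\Phi Y|$. Move each hub entirely to a side that contains at least half of its groups. Because of the virtual edges, this moves at most $c$ vertices. The new set $Y'$ corresponds to a cut of $H^+$ with at most $\Delta'c$ edges. Hence $|Y\cap T|\le\Delta'c$, which proves the first statement.

The set $Y'\setminus T$ is a union of clusters with at most $2\Delta'c$ boundary edges. If $2\Delta'c>M$, we are done. Otherwise it is incident with at most $4\Delta'c$ real edges by Lemma~\ref{la:clustering}. Every vertex of $\Phi$ is incident with a real edge, so $|Y|\le8\Delta'c+\Delta'c+c\le c/\beta$.
\end{proof}

\subsection{Splitting into Pages}

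\begin{lemma}\label{la:pages}
For a suitable $M=\poly$ there are a partition $V_0,\dots,V_L$ of $V(\Phi)$ and at least $|T|/\poly$ disjoint connected sets of size $\poly$ in $\Phi$, called \emph{anchors}, with the following properties. Every graph $\Phi[V_i]$ is connected, and it has a $\gamma$-well-linked set consisting of one vertex from each anchor, where $\gamma=1/\poly$.
\end{lemma}

\begin{proof}
Let $\ell$ be a sufficiently large constant multiple of $\Delta'\beta^{-1}\log n$, and let $D$ be a parameter. Consider the graph that consists of $D$ cliques of size $L+1$ in a row, with consecutive cliques completely joined. A \emph{chain} is a model of this graph in $\Phi$. The union of the branch sets of one of the cliques is a \emph{position} of the chain.

Let $t\coloneqq D(L+1)$. A $K_t$-model with branch sets of radius $O(\ell\log n)$ contains a chain with branch sets of size at most $b=O(L\ell\log n)$, because each branch set has to reach fewer than $3(L+1)$ others. Note that $b$ does not depend on $D$. Fix a maximal family of disjoint chains with branch sets of size at most $b$, and set $M\coloneqq\lceil t^2\ell^2\log n\rceil$.

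\begin{claim}
If $Y\subseteq V(\Phi)$ avoids all these chains, then $|\partial_\Phi Y|\ge\beta|Y|/2$.
\end{claim}

\begin{proof}
By Theorem~\ref{thm:tw}\ref{i:prs}, every subset of $Y$ of size $x>M$ has a balanced separator of size $O(x/\ell)$. Applying this recursively, we delete $O(|Y|\log n/\ell)\le\beta|Y|/(4\Delta')$ vertices and are left with components of size at most $M$. Since $|V(\Phi)|\ge|T|\ge2M$, Lemma~\ref{la:sse} shows that these components have at least $3\beta|Y|/4$ boundary edges in total. At most $\beta|Y|/4$ of them end in deleted vertices, and the others leave $Y$.
\end{proof}

By the claim and the Max-Flow Min-Cut Theorem, every vertex outside the chains can send one unit of flow to the chains with at most $2/\beta$ units on each edge. Using Theorem~\ref{thm:flows}\ref{i:confluent}, we absorb all these vertices into branch sets. Now the chains partition $V(\Phi)$, and every position is incident with at most $\kappa$ edges, where $\kappa=\poly$ does not depend on $D$.

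Let $\Psi$ be the multigraph obtained by contracting each chain. A chain has at least $D$ vertices, so every cut of $\Psi$ has at least $\beta D$ edges by Lemma~\ref{la:sse}.

Every position that is incident with an edge of $\Psi$ picks such an edge $e$ and an index $i\in\{0,\dots,L\}$, uniformly and independently at random. We say that $e$ is \emph{won by $i$} if the positions at both its ends pick $(e,i)$. This has probability at least $p\coloneqq(\kappa(L+1))^{-2}$. A cut of $\Psi$ with $c$ edges contains $c/(2\kappa)$ edges no two of which share a position. By the Chernoff bound, the probability that $i$ wins fewer than $pc/(4\kappa)$ edges of the cut is at most $\exp(-pc/(16\kappa))$. Choose $D$ as a sufficiently large constant multiple of $\kappa(p\beta)^{-1}\log n$. By Theorem~\ref{thm:flows}\ref{i:karger} and a union bound, there is an outcome in which every index wins at least a $p/(4\kappa)$ fraction of every cut.

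In each position, number the branch sets from $0$ to $L$ so that, if the position picked $(e,i)$, the branch set containing the end of $e$ gets number $i$. Let $V_i$ be the union of all branch sets with number $i$. It meets every chain in a connected set, and $\Phi[V_i]$ contains all edges won by $i$. In particular, $\Phi[V_i]$ is connected.

The anchors are the first positions of the chains that contain a terminal. Every chain has $\poly$ vertices, so there are at least $|T|/\poly$ anchors. Choose a vertex of $V_i$ in each of them, and consider a cut of $\Phi[V_i]$ with $c$ edges that has at least $x$ chosen vertices on either side. It splits at most $c$ chains. Moving these to one side gives a cut of $\Psi$ that contains at most $c\poly$ edges won by $i$, and hence at most $c\poly$ edges altogether. This cut has at least $x-c$ terminals on either side. So $x\le c\poly$ by Lemma~\ref{la:sse}.
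\end{proof}

\subsection{Building an Expander}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Contract all virtual edges of $\Phi$, so that every hub becomes a single node. A hub has at most $M$ groups, so the image of an anchor meets the images of at most $\poly$ others. We keep $|T|/\poly$ anchors with disjoint images and contract each of these images to an \emph{anchor node}. Let \emph{page} $i$ be the image of $\Phi[V_i]$. The pages are connected and edge-disjoint, have maximum degree $\poly$, and contain all anchor nodes. Apart from anchor nodes they share only hubs.

By Lemma~\ref{la:group}, page $0$ can be partitioned into connected sets that contain between $\lceil M/\gamma\rceil$ and $\poly$ anchor nodes each. Merging two adjacent sets if necessary, we assume that their number $N\ge|T|/\poly$ is even. In each set take a minimal tree containing its anchor nodes, and call these trees $Q_1,\dots,Q_N$. The \emph{special nodes} of $Q_j$ are its anchor nodes and its nodes of degree at least three. There are $\poly$ of them. In each of the pages $1,\dots,L$, identify the special nodes of $Q_j$ to one vertex $v_j$.

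The vertices $v_j$ have degree $\poly$ and form an $M$-well-linked set in each of these pages. All other nodes have degree at most $M$. Give the latter nodes and all edges capacity one, and let the $v_j$ have unbounded capacity. Then separating two sets of $x$ vertices $v_j$ from each other requires capacity at least $x$. So for every bisection of $\{v_1,\dots,v_N\}$, each page has edge-disjoint paths that match the two halves perfectly and share no nodes other than the $v_j$.

Play the game from Theorem~\ref{thm:flows}\ref{i:krv}, answering round $i$ by such paths in page $i$. Cut all paths at the vertices $v_j$, and let $J$ be the multigraph on $v_1,\dots,v_N$ with one edge for every resulting subpath. Every cut of $J$ is at least as large as the corresponding cut in the union of the matchings. So $J$ has expansion $1/2$, and its maximum degree is $\poly$.

We claim that the simple graph underlying $J$ is a minor of $G$. Every special node represents a connected subgraph of $H^+$, which we put into the branch set of its tree. Every other node is traversed at most once in each page, either by a tree $Q_j$ or by a path. If it is not a hub, then it belongs to only one page, and we use a path inside its cluster. If it is a hub $U$, let $Z_i\subseteq U$ consist of the ends of the at most two edges used in page $i$. The groups containing these ends belong to $V_i$, so no group meets two of the sets $Z_i$. By Lemma~\ref{la:hub}, all traversals of $U$ can be realized disjointly inside $G_U$. Terminals are leaves and can be dropped from the branch sets. This proves the claim.

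By Theorem~\ref{thm:flows}\ref{i:cn}, $G$ contains every graph with at most $N/\poly$ vertices and edges as a minor. Since $G$ excludes $F$, we conclude that $\tw(H)\le4|T|\le N\poly\le\|F\|\poly$.
\end{proof}

\section{Bounding the Weisfeiler-Leman Dimension}\label{sec:wl}

It remains to apply the two technical theorems recursively.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal G$ be the class of vertex-colored graphs with at most $n$ vertices and maximum degree at most $\Delta$ that exclude $F$ as a minor. By Theorems~\ref{thm:closure} and~\ref{thm:minor} there is $k=\|F\|(\Delta\log n)^{O(1)}$ with the following property. Every connected $G\in\mathcal G$ has a set $X$ of at most $k$ vertices such that all components of $G-\cl(X)$ have at most $0.99|V(G)|$ vertices.

Let $f(N)$ be the least $m\ge k_0$ such that $\mathsf C^m$ identifies every graph in $\mathcal G$ whose components have at most $N$ vertices. Clearly $f(1)=k_0$. We show that
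\[
f(N)\le f(\lfloor0.99N\rfloor)+k+1\qquad\text{for }N\ge2 .
\]
This gives $f(n)=O(k\log n)$ and proves the theorem.

Let $m\coloneqq f(\lfloor0.99N\rfloor)$. Let $G\in\mathcal G$ be connected with at most $N$ vertices, choose $X$ as above, and suppose $G'$ satisfies the same $\mathsf C^{m+k}$-sentences as $G$. Then the constants for $X$ can be interpreted in $G'$ so that the two expansions satisfy the same $\mathsf C^m$-sentences. The formula defining a vertex $v\in S\coloneqq\cl(X)$ defines a unique vertex $\pi(v)$ of $G'$, and $\pi$ is an isomorphism from $G[S]$ to $G'[\pi(S)]$.

Refine the color of every vertex of $G-S$ by its set of neighbors in $S$. Do the same in $G'-\pi(S)$, identifying $\pi(S)$ with $S$. The new color classes are defined by the same $\mathsf C^{k_0}$-formulas in both expansions. So the two colored graphs satisfy the same $\mathsf C^m$-sentences, and by the choice of $m$ they are isomorphic. Together with $\pi$, this gives an isomorphism from $G$ to $G'$.

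Thus $\mathsf C^{m+k}$ identifies the connected graphs in $\mathcal G$ with at most $N$ vertices. With one more variable we can relativize a sentence to the component of a vertex, and hence count the components of each isomorphism type. This proves the recurrence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The upper bound is Theorem~\ref{thm:main} for $F=K_h$. For the lower bound, \cite{CFI} provides vertex-colored graphs of maximum degree $3$ with fewer than $h(h-1)/3$ vertices and WL dimension $\Omega(h^2)$. They have fewer than $\binom h2$ edges and therefore no $K_h$ minor.
\end{proof}

\section{Conclusion}

For graphs of bounded degree, the largest WL dimension of an $n$-vertex $K_h$-minor-free graph is $h^2$ up to a power of $\log n$. Two steps are missing for an equally sharp bound in terms of $h$ alone.

The first is to remove the dependence on $n$. It enters the depth of the recursion, the routing argument, and the number of rounds in Lemma~\ref{la:faces}. The last of these looks the hardest to avoid. It would call for a description of the faces of a flat wall that needs only $(\log h)^{O(1)}$ surrounding cycles, however finely the wall is filled.

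The second is to remove the dependence on the degree. We use it in Lemma~\ref{la:sites} to find subwalls that are not adjacent to the apex vertices of the Flat Wall Theorem. In general graphs an apex vertex may be adjacent to the whole wall, and fixing a flat region need not cut the connections between its apex vertices. Is the WL dimension of all $K_h$-minor-free graphs at most $h^{2+o(1)}$?

\end{document}
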